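\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\oY}{\overline{Y}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\oM}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
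\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{Moduli of stable marked cubic surfaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moduli space, stable pair, wall crossing, cubic surface, root system}

\begin{document}

\begin{abstract}
Give each of the 27 lines on a marked cubic surface its own weight. We describe the resulting Koll\'ar--Shepherd-Barron--Alexeev (KSBA) compactifications over the entire 27-dimensional weight domain. To each component of a weight 1 stable cubic surface we attach a polyhedron, written down from the root systems $E_6\subset E_7$. These polyhedra determine the weighted stable surfaces, the exact set of walls, and the curves contracted by each reduction morphism. When all weights exceed $1/9$, the moduli space is an explicit blowup of Naruki's compactification, and the walls where it changes span exactly 1350 hyperplanes. This extends results of Schock for equal weights and of Kim for one heavier line.
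\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Y(E_6)$ be the moduli space of smooth complex cubic surfaces $S$ with a marking of their 27 lines. For $c\in\bR^{27}$ write $cB=\sum_\ell c_\ell\ell$, and for a set $I$ of lines write $c(I)=\sum_{\ell\in I}c_\ell$. Each rational point of the \emph{weight domain}
\[
\cP=\{c\in(0,1]^{27}\mid K_S+cB\text{ is ample}\}
\]
gives a projective variety $\oY_c$, the normalized closure of the locus of smooth stable pairs $(S,cB)$ in the KSBA moduli space. Hacking, Keel, and Tevelev \cite{HKT} constructed the weight 1 space $\wY$ and its universal family. By \cite{ABIP,MZ} there are birational reduction morphisms $\rho_c:\wY\to\oY_c$, and $\cP$ has a finite wall-and-chamber decomposition. These general results do not locate the walls.

Schock \cite[Theorem 1.1]{Sch} located them on the segment of equal weights. They occur at $1/6$, $1/4$, $1/3$, $1/2$, and $2/3$. The moduli space is Naruki's compactification $\oY$ \cite{Nar} up to weight $1/4$, and is $\wY$ above it. In this paper we treat all of $\cP$.

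The answer is expressed in the 20-dimensional affine space
\[
\Omega=\{d\in\bR^{27}\mid K_S+dB\equiv 0\},
\]
where negative coordinates are allowed. Let $V$ be a component of a weight 1 stable cubic surface. Let $\partial V$ be the sum of its lines and double curves, and put $V^\circ=V\setminus\partial V$. Table \ref{tab:phi} assigns an affine function $\sigma_E$ on $\Omega$ to each curve $E\subset\partial V$. We set
\[
P_V=\{d\in\Omega\mid \sigma_E(d)\ge0\text{ for all }E\},\qquad P_V(c)=\{d\in P_V\mid d\le c\}.
\]
Here $d\le c$ and $d<c$ are meant in every coordinate. Only finitely many polyhedra $P_V$ occur.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $c\in\cP$ be any rational weight.
\begin{enumerate}
\item The components of the weight $c$ stable model of a weight 1 surface correspond to those $V$ for which $P_V$ contains a point $d<c$. We say that these $V$ \emph{survive}.
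\item The component corresponding to a surviving $V$ contains $V^\circ$. Its normalization is obtained from $V$ by the linear system of the divisors $\sum_E\sigma_E(d)E$ with $d\in P_V(c)$.
\item The walls in the interior of $\cP$ are precisely the boundaries of the finitely many polyhedra $W_{V,J}$ of Definition \ref{def:W}. These are projections of specified faces of $\{(c,d)\mid d\in P_V(c)\}$.
\item A curve in $\wY$ is contracted by $\rho_c$ if and only if $V^\circ$ is isotrivial along it for every surviving $V$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{Has,Sch}, the walls in (3), across which the family changes, are the \emph{fine} walls. Those across which $\oY_c$ changes are the \emph{coarse} walls. They are determined by (1) and (4).
\end{remark}

When all weights exceed $1/9$, we solve the inequalities relevant to the coarse walls in closed form. For a root $\gamma\in E_6\subset\Pic S$, let $\Sigma_\gamma$ be the set of six lines with $\ell\cdot\gamma=1$. Let $\mathcal I_\gamma$ be the ideal of the corresponding boundary divisor of $\oY$. For orthogonal roots $\alpha,\beta$, let $Q_{\alpha\beta}$ be the set of four lines orthogonal to neither, and let $\ell_{\alpha\beta}$ be the unique line meeting all four. Call the pair $\{\alpha,\beta\}$, taken up to signs, \emph{heavy} if
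\begin{equation}\label{eq:heavy}
c(Q_{\alpha\beta})>1\quad\text{and}\quad c(\Sigma_\gamma)+c_{\ell_{\alpha\beta}}>1\ \text{ for all }\gamma\in\{\pm\alpha,\pm\beta\}.
\end{equation}

\begin{theorem}\label{thm:cube}
Let $c\in\cP$ be rational, with $c_\ell>1/9$ for all $\ell$. Then $\oY_c$ is the normalized blowup of $\oY$ in the ideal
\[
\prod_{\{\alpha,\beta\}\text{ heavy}}(\mathcal I_\alpha+\mathcal I_\beta).
\]
It is singular if and only if some three mutually orthogonal roots contain exactly two heavy pairs. The coarse walls in this region span exactly 1350 hyperplanes: the 270 hyperplanes $c(Q_{\alpha\beta})=1$, and the 1080 hyperplanes $c(\Sigma_\gamma)+c_\ell=1$ with $\ell\cdot\gamma=0$.
\end{theorem}

For smaller weights $\oY_c$ need not dominate $\oY$. For instance, $\rho_c$ can contract an Eckardt divisor to a point (Appendix \ref{sec:small}).

The following cases were known previously.
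\begin{itemize}
\item Weight 1 is treated in \cite{HKT}, weight $1/9+\epsilon$ by Gallardo, Kerr, and Schaffler \cite{GKS}, and all equal weights in \cite{Sch}. We use these results, especially Schock's description of the weight 1 fibers.
\item Kim \cite{Kim} treats the two-dimensional slice where one line has weight $b$ and the other 26 have weight $c\le b$. He marks only the heavier line, and finds 20 chambers and three moduli spaces. This slice lies in the region of Theorem \ref{thm:cube}, which gives there the coarse walls $b+3c=1$ and $c=1/4$, in agreement with \cite{Kim}. The second family of walls does not appear on it, since ampleness and $b+3c\ge1$ force $c>2/13$.
\end{itemize}

\begin{remark}
Theorem \ref{thm:intro}(3) is an exact and finite description of the walls, but we do not sort them into a list of $W(E_6)$-orbits. Outside the region of Theorem \ref{thm:cube}, the coarse walls are likewise given as projections of polyhedra rather than by a list of equations.
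\end{remark}

\begin{remark}
The form of Theorem \ref{thm:intro} is modeled on Alexeev's theory of weighted hyperplane arrangements \cite{Ale}, in which matroid polytopes are viewed through a window $\{d\le c\}$. The $P_V$ take the place of matroid polytopes. Our proof is different from his.
\end{remark}

\subsection{Outline}

We define the polyhedra in Section \ref{sec:poly}. The proof of Theorem \ref{thm:intro} then has three steps.
\begin{enumerate}
\item Call a pluricanonical form a monomial if its divisor is supported on the lines. We show that monomials have no base points on any weighted stable limit (Theorem \ref{thm:monomial}). This is the main new point. It uses the Cox ring \cite{BatP} and the 2-forms attached to chordless cycles of lines. Such forms also appear in work on positive geometries \cite{ST,HPP}.
\item We show that a form with klt residue on $V$ can be corrected so as to vanish on all other components (Lemma \ref{lem:extend}). Hence survival depends on $V$ alone. The argument is an algebraic version of the iteration in the $L^{2/m}$ extension theorem of Berndtsson and P\u{a}un \cite{BerP}.
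\item Log discrepancies on weighted stable surfaces thereby become values of linear programs, and duality gives the walls (Sections \ref{sec:statement} and \ref{sec:proof}).
\end{enumerate}
Theorem \ref{thm:cube} is proved in Section \ref{sec:cube}. Appendix \ref{sec:degrees} explains that step (1) also holds in degree 4, but fails in degree 2.

\section{The weight 1 family and its polyhedra}\label{sec:poly}

\subsection{The weight 1 family}

The facts in this subsection come from \cite[Section 10]{HKT} and \cite[Sections 2--5]{Sch}.

The compactifications $\oY=\oY(E_6)$ and $\oY(E_7)$ of the moduli spaces of marked del Pezzo surfaces of degrees 3 and 2 are smooth, with simple normal crossings boundary. Their boundary divisors $D(\Theta)$ are indexed by root subsystems $\Theta$. These have types $A_1$ and $A_2^3$ for $E_6$, and types $A_1$, $A_2$, $A_3^2$, and $A_7$ for $E_7$. Let $\cF(E_n)$ be the fan of the boundary, with primitive ray generators $e_\Theta$. Rays span a cone when their subsystems are pairwise orthogonal or nested, except that seven orthogonal $A_1$'s do not.

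The forgetful morphism $\pi:\oY(E_7)\to\oY$ comes from a map of fans $p$, recorded in Table \ref{tab:phi}. It is flat away from the \emph{non-flat divisors}, which are those in the fifth row of the table. Subdividing $\cF(E_6)$ along the loci where the coefficients of $e_\alpha$ and $e_\beta$ agree, for all orthogonal $\alpha,\beta$, gives $\wY\to\oY$. The induced family $\widetilde\pi:\wY(E_7)\to\wY$ is flat with reduced fibers. It is the base change of $\pi$ away from the non-flat divisors.

Away from Eckardt points, the fibers of $\widetilde\pi$ are transverse to the strata of the ambient toric fibers. Suppose $\tau$ is in the relative interior of the cone belonging to the stratum of $y\in\wY$. Then a component of $\widetilde\pi^{-1}(y)$ corresponds to a vertex of $p^{-1}(\tau)$, and its boundary curves correspond to edges at that vertex.

The weight 1 stable surface $S_y$ is obtained from $\widetilde\pi^{-1}(y)$ by blowing up each Eckardt point and attaching a plane. The boundary of such a plane consists of four general lines. Every component $V$ of $S_y$ is smooth, $\partial V$ has simple normal crossings, and $K_V+\partial V$ is ample.

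\subsection{Slopes}

\begin{notation}
In the usual basis of $\Pic S$, the lines are
\[
a_i=e_i,\qquad b_i=2h-\sum_{j\ne i}e_j,\qquad f_{ij}=h-e_i-e_j.
\]
We identify a line $\ell$ with the root $\ell-e_7\in E_7\setminus E_6$. For $\Theta\subset E_7$, let $d(\Theta)$ be the sum of the $d_\ell$ over the lines in $\Theta$. If $\Theta_1\times\Theta_2\times\Theta_3\subset E_6$ has type $A_2^3$, let $N_i$ be the set of nine lines orthogonal to $\Theta_i$. Note that the coordinates of any $d\in\Omega$ sum to 3, and that $d(\Sigma_\gamma)=d(\Sigma_{-\gamma})$.
\end{notation}

\begin{table}[ht]
\centering
\caption{The map $p$ and the affine functions $\varphi_\Theta$ on $\Omega$.}\label{tab:phi}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Theta$ & $\Theta\cap E_6$ & Lines in $\Theta$ & $p(e_\Theta)$ & $\varphi_\Theta(d)$\\
\hline\hline
$A_1$ & $\emptyset$ & 1 & $0$ & $1-d(\Theta)$\\
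$A_1$ & $\alpha$ & 0 & $e_\alpha$ & $0$\\
$A_2$ & $\alpha$ & 2 & $e_\alpha$ & $1-d(\Theta)$\\
$A_7$ & $\alpha\times A_5$ & 12 & $e_\alpha$ & $1-\frac12d(\Theta)=1-d(\Sigma_\alpha)$\\
$A_3^2$ & $\alpha\times\beta\times A_3$ & 4 & $e_\alpha+e_\beta$ & $1-d(\Theta)=1-d(Q_{\alpha\beta})$\\
$A_2$ & $\Theta_i$ & 0 & $e_{\Theta_1\times\Theta_2\times\Theta_3}$ & $\frac13(1-d(N_i))$\\
$A_3^2$ & $\Theta_i\times\Theta_j$ & 6 & $e_{\Theta_1\times\Theta_2\times\Theta_3}$ & $1-\frac12d(\Theta)+\frac12(\varphi_{\Theta_i}+\varphi_{\Theta_j})$\\
\hline
\end{tabular}
\end{table}

\begin{definition}\label{def:slope}
Let $V$ be a component of $S_y$. The \emph{slope} $\sigma_E$ of a curve $E\subset\partial V$ is the following function on $\Omega$.
\begin{enumerate}
\item If $E$ lies on the line $\ell$, then $\sigma_E=1-d_\ell$.
\item Suppose $E$ comes from a double curve of $\widetilde\pi^{-1}(y)$. Let $v=\sum v_\Theta e_\Theta$ be the primitive vector of its edge, pointing away from $V$, written in the generators of a cone of $\cF(E_7)$ containing the edge. Then $\sigma_E=\sum v_\Theta\varphi_\Theta$.
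\item Suppose $E$ lies over the Eckardt point of a triple $T$ of lines. Then $\sigma_E=2-d(T)$ on the blown up component, and $\sigma_E=d(T)-2$ on the plane.
\end{enumerate}
We define $P_V$ and $P_V(c)$ as in the introduction. Note that $P_V(c)$ is compact.
\end{definition}

\subsection{Examples}

We use the names of \cite{Sch} for the boundary divisors of $\wY$.

\begin{example}[Type $a$]\label{ex:a}
Let $\alpha=2h-\sum e_i$, so that $\Sigma_\alpha=\{a_i\}$ and $\Sigma_{-\alpha}=\{b_i\}$. The general fiber over $D(\alpha)$ has the components listed below. Their double curves give the inequalities shown.
\[
\begin{array}{lll}
A_1: & \text{a resolved nodal cubic}, & d(\Sigma_\alpha)\le1,\quad d_{a_i}+d_{b_i}\le1\text{ for all }i;\\
A_7: & Bl_6\bF_0, & d(\Sigma_\alpha)\ge1,\quad d_{a_i}+d_{b_i}\le d(\Sigma_\alpha)\text{ for all }i;\\
A_2: & \bF_0\text{, one for each }i, & d_{a_i}+d_{b_i}\ge1,\quad d_{a_i}+d_{b_i}\ge d(\Sigma_\alpha).
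\end{array}
\]
\end{example}

\begin{example}[Type $b$]\label{ex:b}
The general fiber over $D(\Theta_1\times\Theta_2\times\Theta_3)$ has three components $V_i\cong Bl_6\bP^2$, one for each $\Theta_i$. It also has nine components $\bF_0$, from the last row of the table. On $V_i$ the slope of $V_i\cap V_j$ is $\frac13(d(N_i)-d(N_j))$. On an $\bF_0$ the slopes of the two double curves sum to $d(\Theta)-2$.
\end{example}

\begin{example}[Type $a_2$]\label{ex:a2}
Over $\tau=e_\alpha+e_\beta$, the non-flat subsystem $\Theta$ gives a vertex $e_\Theta$ and a component $V_{\alpha\beta}$. This is $\bP^2$ blown up at four general points $p_1,\dots,p_4$ and at $p_5=\overline{p_1p_2}\cap\overline{p_3p_4}$. The four other lines $\overline{p_ip_j}$ make up $Q=Q_{\alpha\beta}$, and $\ell_{\alpha\beta}$ is a further line through $p_5$.

There are seven double curves. Let $X_\alpha$ denote the $A_7$ lying over $e_\alpha$. The adjacent vertices and the slopes are as follows, together with those obtained by exchanging $\alpha$ and $\beta$.
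\[
\begin{array}{ll}
e_\alpha+e_\beta\ \text{(across the curve over $p_5$)}: & d(Q)-1,\\
e_{X_\alpha}+e_\beta: & d(Q)-d(\Sigma_\alpha),\\
e_{X_\alpha}+e_{\Theta'}: & 1-d(\Sigma_{\pm\alpha}\setminus Q).
\end{array}
\]
In the last row, $\Theta'$ is the $A_2$ containing $\beta$ and the two lines of $Q\cap\Sigma_{\mp\alpha}$.
\end{example}

\section{Pluricanonical forms on degenerations}\label{sec:forms}

Let $R$ be the local ring of a point on a smooth curve, with uniformizer $t$ and fraction field $\bK$. A \emph{degeneration} is a morphism $\Spec R\to\wY$ whose generic point is a smooth cubic $S/\bK$ without Eckardt points. Every $y\in\wY$ is the limit of some degeneration.

Throughout this section we fix a degeneration and a rational $c\in\cP$. Let $\cS$ and $\cS_c$ be the pullbacks of the families of weights 1 and $c$ (see \cite[Section 6]{Sch}). Their central fibers are $S_y$ and a weighted stable surface $S_{y,c}$. On any model of $S$ we write $\cB$ for the closure of the lines.

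\subsection{Weights and residues}

A \emph{form} of degree $m$ is a rational section of $mK_S$. Let $F$ be a component of the central fiber of a normal model of $S$; we call $F$ a \emph{vertical divisor}. Put
\[
\wt_F(s)=m+\ord_F\bigl(s\wedge(\dlog t)^m\bigr).
\]
Up to normalization this is the weight function of \cite{MN}; see \cite{BM} for pairs. It is additive on products, and $\wt_F(s+s')\ge\min(\wt_Fs,\wt_Fs')$. For rational functions $f,g$ we have
\begin{equation}\label{eq:dlog}
\wt_F(\dlog f\wedge\dlog g)\ge0.
\end{equation}
Equality holds if $f$ and $g$ restrict to algebraically independent functions on $F$. If $F$ has multiplicity one and $\wt_F(s)=0$, the residue $s|_F$ is a nonzero rational $m$-canonical form on $F$.

Let $\cA_c$ be the graded $R$-algebra whose degree $m$ part consists of the forms with $\dv s\ge-mcB$ and $\wt_F(s)\ge0$ for all vertical divisors $F$. Write $\cA$ for this algebra at weight 1. The pairs $(\cS,S_y+\cB)$ and $(\cS_c,S_{y,c}+c\cB)$ are log canonical. So in the definition of $\cA_c$ it suffices to test either the components of $S_y$ or those of $S_{y,c}$. In particular, $\cS_c=\Proj\cA_c$.

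\begin{lemma}\label{lem:open}
Let $s\in\cA_c$ have degree $m>0$, with $\ord_\ell s>-mc_\ell$ for all $\ell$. Then $\{s\ne0\}$ is the same open subscheme of $\cS_c$ and of $\cS$. Consequently $\cS_c\setminus\cB$ is an open subscheme of $\cS$.
\end{lemma}

\begin{proof}
We have $\cA_c\subset\cA$, and $as^N\in\cA_c$ for each $a\in\cA$ and $N\gg0$. So the two algebras agree after inverting $s$. By ampleness, these open sets cover $\cS_c\setminus\cB$.
\end{proof}

\begin{definition}
A \emph{monomial} is a nonzero form whose divisor is supported on the lines. If it has degree $m>0$, its divisor is $-m\,dB$ for some $d\in\Omega$, called its \emph{exponent}.
\end{definition}

Every $d\in\Omega\cap\frac1m\bZ^{27}$ is the exponent of a monomial of degree $m$, unique up to $\bK^*$.

\begin{proposition}\label{prop:residue}
Let $V$ be a component of $S_y$. Let $s$ be a monomial of degree $m$ and exponent $d$, with $\wt_V(s)=0$. As a rational section of $m(K_V+\partial V)$, the residue $s|_V$ has divisor $m\sum_E\sigma_E(d)E$.
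\end{proposition}

\begin{proof}
We first work with $\widetilde\pi$, before the Eckardt points are blown up. Let $\omega$ be the log canonical bundle of $\oY(E_7)$ minus the pullback of that of $\oY$. Toroidal modifications are log crepant, so $\omega$ pulls back to the relative log canonical bundle of $\widetilde\pi$.

Take a monomial of degree $m$ and exponent $d$ on the generic fiber of $\pi$, and view it as a rational section of $\omega^m$. The fibers over $Y(E_6)$ are integral, and $\Pic Y(E_6)=0$ since $Y(E_6)$ is open in affine space. After multiplying by a function on the base, the section therefore has divisor $m\sum\varphi'_\Theta D(\Theta)$ for some numbers $\varphi'_\Theta$. For a line we have $\varphi'_\ell=1-d_\ell$. On our degeneration this section equals $s$ up to $\bK^*$.

Pull back $D(\Theta)$ to the degeneration, and subtract the multiple of the central fiber that removes $V$. By transversality, the restriction of the result to $V$ has multiplicity $v_\Theta$ along $E$, just as for a toric morphism. So the proposition holds with $\varphi'$ in place of $\varphi$.

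Since $p(v)=0$, the sums $\sum v_\Theta\varphi'_\Theta$ do not change if we add to $\sum\varphi'_\Theta D(\Theta)$ the pullback of a boundary $\bQ$-divisor of $\oY$. We may thus assume that $\varphi'_\alpha=0$ for all $\alpha\in E_6$, and that $\sum_i\varphi'_{\Theta_i}=0$ for every $A_2^3$.

It remains to show that $\varphi'=\varphi$. With slopes computed from $\varphi'$, we have $\sum_E(1-\sigma_E)E\equiv-K_V$. We apply this to the component with vertex $e_\Theta$ in Examples \ref{ex:a}--\ref{ex:a2}, and intersect with the pullback of a suitable class. For the last five rows of the table, in order, this gives:
\[
\begin{array}{lll}
\bF_0, & \text{the ruling meeting both lines of }\Theta: & d(\Theta)+(1+\varphi'_\Theta)=2,\\
Bl_6\bF_0, & \text{the class }(1,1): & d(\Theta)+2(1+\varphi'_\Theta)=4,\\
V_{\alpha\beta}, & \text{the pencil of lines through }p_5: & d(\Theta)+(1+\varphi'_\Theta)=2,\\
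Bl_6\bP^2, & \text{a line}: & d(N_i)+2+3\varphi'_{\Theta_i}=3,\\
\bF_0, & \text{the class }(1,1): & d(\Theta)+2+2\varphi'_\Theta-\varphi'_{\Theta_i}-\varphi'_{\Theta_j}=4.
\end{array}
\]
The solutions are the entries of Table \ref{tab:phi}.

Finally, blowing up the common point of the three lines of $T$ produces a curve of slope $2-d(T)$. On the attached plane the three lines have slopes $1-d_\ell$. The relation $\sum_E(1-\sigma_E)=3$ then gives $d(T)-2$ for the double curve.
\end{proof}

\subsection{Monomials on the stable model}

A \emph{cycle} will mean a chordless cycle in the incidence graph of the lines.

\begin{lemma}\label{lem:cycle}
For each cycle $Z$ there is a monomial $\omega_Z\in H^0(K_S+Z)$ with the following properties.
\begin{enumerate}
\item We have $\wt_F(\omega_Z)\ge0$ for every vertical divisor $F$.
\item If $\dv f$ and $\dv g$ are supported on a set $I$ of lines, then $\dlog f\wedge\dlog g$ is an integer combination of the $\omega_Z$ with $Z\subset I$.
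\end{enumerate}
\end{lemma}

\begin{proof}
Consider a 2-form with simple poles along a set $I$ of lines. Its double residues form a 1-cycle on the graph of $I$. They determine the form, since $\bP^1$ has no regular 1-forms and $H^0(K_S)=0$.

As $H^1(K_S)=0$, adjunction gives $h^0(K_S+Z)=1$. Let $\omega_Z$ be a generator with double residues $\pm1$. The Cox ring of $S$ is generated by the equations of the lines \cite[Theorem 3.2]{BatP}, so this one-dimensional space is spanned by a monomial. The double residues of $\dlog f\wedge\dlog g$ are integers, and the first homology of a graph is generated by its chordless cycles. This proves (2).

For (1), write $Z=\ell_1+\dots+\ell_k$ in cyclic order. If $k\ge4$, take the conic bundle $|\ell_1+\ell_2|$. If $k=3$, take $|\ell_1+\ell|$, where $\ell\notin Z$ is a line meeting $\ell_1$. In both cases two lines of $Z$ are sections, and the rest lie in fibers. Let $g$ be a coordinate on the generic fiber with its zero and pole at these two sections. Then $\omega_Z=\theta\wedge\dlog g$ for a rational 1-form $\theta$ on the base $\bP^1_\bK$.

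Up to sign, $\theta$ is the residue of $\omega_Z$ along one of the sections. So it has exactly two poles, which are simple and $\bK$-rational, with residues $\pm1$. Hence $\theta=\dlog f$ for some $f$, and \eqref{eq:dlog} applies.
\end{proof}

\begin{theorem}\label{thm:monomial}
Let $\cM_c\subset\cA_c$ be the $R$-subalgebra generated by the monomials in $\cA_c$.
\begin{enumerate}
\item The model $\cS_c$ is the normalization of $\Proj\cM_c$. For sufficiently divisible $m$, the monomials of degree $m$ in $\cA_c$ have no common zero on $\cS_c$.
\item For each component $F$ of $S_{y,c}$, some monomial $s\in\cA_c$ has $\wt_F(s)=0$ and exponent $d<c$.
\end{enumerate}
\end{theorem}

\begin{proof}
The monomials of all degrees, taken modulo $R^*$, form a lattice $\Lambda$. Those in $\cA_c$ are cut out by finitely many rational linear inequalities. So $\cM_c$ is finitely generated, by Gordan's lemma. By \cite{BatP}, $\cM_c\otimes\bK$ is the full section ring of the ample class $K_S+cB$. Thus the normalization $\cX$ of $\Proj\cM_c$ is a projective model of $S$. For sufficiently divisible $m$, the monomials of degree $m$ in $\cM_c$ generate an ample line bundle $\mathcal L$ on $\cX$.

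Let $F$ be a component of the central fiber of $\cX$. These monomials define a finite map on $F$. So three of them, say $s_0,s_1,s_2$, do not vanish on $F$ as sections of $\mathcal L$, and have ratios $s_1/s_0$ and $s_2/s_0$ algebraically independent on $F$. Write $\wt_F(s_i)=m\psi$, where $\psi\ge0$ does not depend on $i$. If $s\in\cM_c$ has degree $k$, then $s^m/s_0^k$ is regular at the generic point of $F$. Hence
\begin{equation}\label{eq:psi}
\wt_F(s)\ge k\psi.
\end{equation}

We claim that $\psi=0$. Let $I$ be the set of lines at which the exponent of $s_0s_1s_2$ is strictly less than $c$. At a line outside $I$, each $s_i$ has exponent exactly $c_\ell$. So both ratios have divisors supported on $I$. The form $\dlog(s_1/s_0)\wedge\dlog(s_2/s_0)$ has weight zero along $F$. By Lemma \ref{lem:cycle}, some cycle $Z\subset I$ has $\wt_F(\omega_Z)=0$. For $N\gg0$, consider the monomial
\[
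s=(s_0s_1s_2)^N\omega_Z.
\]
Its exponent is less than $c$ on $I$, because $N$ is large. It is less than $c$ off $I$, because $\omega_Z$ has no pole there and $c_\ell>0$. All its weights are nonnegative. Thus $s\in\cM_c$, and \eqref{eq:psi} reads
\[
3Nm\psi\ge(3Nm+1)\psi.
\]
So $\psi=0$ and $\wt_F(s)=0$.

Now let $a\in\cA_c$ have degree $km$. By the claim, $a/s_0^k$ is regular at the generic point of $F$. This holds for each $F$, and $\cX$ is normal, so $a$ is a section of $\mathcal L^k$. Conversely, a section of $\mathcal L^k$ is locally a regular multiple of an element of $\cM_c$, so all its weights are nonnegative. Thus $H^0(\cX,\mathcal L^k)$ is the degree $km$ part of $\cA_c$. This proves (1), and the monomial $s$ above proves (2).
\end{proof}

\begin{remark}\label{rmk:fan}
Consider the polyhedron
\[
\Pi_c=\{s\in\Lambda_\bR\mid \deg s=1,\ \ord_\ell s\ge-c_\ell\text{ for all }\ell,\ \wt_Vs\ge0\text{ for all }V\subset S_y\}.
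\]
By the theorem, $\cS_c$ is covered by charts indexed by the vertices of $\Pi_c$. The ring of a chart is the integral closure of the $R$-algebra generated by the lattice points of the tangent cone at the vertex. So $\cS_c$ depends only on the normal fan of $\Pi_c$, and a refinement of normal fans gives a morphism of models. As for any family of polyhedra with fixed facet normals, this fan is constant on the cells of a finite rational polyhedral decomposition of $\cP$. It becomes coarser on passing to a face of a cell.
\end{remark}

\subsection{Extension from one component}

A rational $m$-canonical form on a variety is \emph{klt} if its poles have order less than $m$ on every smooth projective birational model. For example, a nonzero section of $m(K_V+\partial V)$ that vanishes along $\partial V$ is klt.

We use Koll\'ar's torsion-freeness theorem in the following form \cite[Theorem 6.3(i)]{Fuj}. Let $g$ be a projective surjective morphism from a smooth variety $X$. Let $D$ be an integral divisor with $D\sim_\bQ K_X+D'$, where $D'$ has simple normal crossings support and coefficients in $[0,1)$. Then all the sheaves $R^ig_*\cO(D)$ are torsion free.

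\begin{lemma}\label{lem:extend}
Let $V$ be a vertical divisor of multiplicity one. Let $s$ be a form of degree $m>0$ such that $\dv s\ge-mcB$, $\wt_V(s)=0$, and $s|_V$ is klt. Then $s|_V$ is the residue of an element of $\cA_c$, and $V$ is birational to a component of $S_{y,c}$.
\end{lemma}

\begin{proof}
Choose a smooth projective model $\cX$ on which $V$ and all components of $S_{y,c}$ appear, and on which
\[
\Delta=-\tfrac1m\dv\bigl(s\wedge(\dlog t)^m\bigr)
\]
has simple normal crossings support. A vertical divisor $F$ has coefficient $1-\wt_F(s)/m$ in $\Delta$. In particular $V$ has coefficient 1. Since $-\lfloor\Delta\rfloor\sim_\bQ K_\cX+\{\Delta\}$, the $R$-module $H^1(\cX,\cO(-\lfloor\Delta\rfloor))$ is torsion free. The cokernel of
\[
H^0\bigl(\cX,\cO(V-\lfloor\Delta\rfloor)\bigr)\to H^0\bigl(V,\cO_V(V-\lfloor\Delta\rfloor)\bigr)
\]
is a torsion submodule of it. So this map is surjective.

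As $s|_V$ is klt, the other components of $\Delta$ that meet $V$ have coefficients less than 1. The target therefore contains the function 1. We obtain a rational function $f$ with $f|_V=1$ and $\dv f\ge\lfloor\Delta\rfloor-V$.

The form $fs$ has the same residue on $V$ as $s$. If $s$ has order $n$ along a curve of $S$, then $fs$ has order at least $n-\lceil n/m\rceil\ge\min(n,0)$ there. Hence $\dv(fs)\ge-mcB$. If $F\ne V$ is a vertical divisor on $\cX$ and $w=\wt_F(s)$, then
\[
\wt_F(fs)\ge w+\lfloor1-w/m\rfloor>(1-1/m)\,w.
\]
So the integer $\wt_F$ strictly increases if it was nonpositive, and stays positive otherwise.

Repeat this finitely many times. We reach a form with the same residue on $V$, and with positive weight on every component of $S_{y,c}$ other than $V$. It lies in $\cA_c$. It does not lie in $t\cA_c$, since its weight on $V$ is zero. Thus it has weight zero on some component of the reduced fiber $S_{y,c}$, and that component must be $V$.
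\end{proof}

\section{Moduli of weighted stable marked cubic surfaces}\label{sec:statement}

Two rational weights $c,c'$ are \emph{equivalent} if $\cS_c=\cS_{c'}$, as models of $S$, for every degeneration. An interior point of $\cP$ lies \emph{on a wall} if it has no neighborhood in which all rational weights are equivalent.

\begin{remark}
Equivalent weights have the same family over $\wY$. Indeed, consider the closure of the graph of the birational map between the two families. Each of its points over $y$ is reached along a degeneration. So it lies on the graph of one of the finitely many isomorphisms of marked stable surfaces $S_{y,c}\cong S_{y,c'}$. Both projections are therefore finite and birational onto normal varieties, hence isomorphisms.
\end{remark}

\begin{definition}\label{def:W}
Let $V$ be a component of a weight 1 stable cubic surface.
\begin{enumerate}
\item The \emph{constraints} of $V$ are the functions $c_\ell-d_\ell$ and $\sigma_E(d)$ of $(c,d)\in\bR^{27}\times\Omega$.
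\item A \emph{direction} is a function $\nu=r\sigma_E+r'\sigma_{E'}$, where $r,r'\in\bQ_{\ge0}$ and $E,E'$ are curves of $\partial V$ that meet.
\item A set $J$ of constraints is \emph{admissible} if $\nu-\sum_{\chi\in J}\lambda_\chi\chi$ is independent of $d\in\Omega$, for some direction $\nu$ and some numbers $\lambda_\chi>0$.
\end{enumerate}
For admissible $J$, define the rational polyhedron
\[
W_{V,J}=\{c\in\bR^{27}\mid\text{some }d\in P_V(c)\text{ has }\chi(c,d)=0\text{ for all }\chi\in J\}.
\]
\end{definition}

There are finitely many of these polyhedra. The empty set is admissible, and $W_{V,\emptyset}$ is the closure of the open set $U_V=P_V+\bR^{27}_{>0}$. Below, $a(G;X,\Delta)$ denotes the log discrepancy of a divisor $G$ over $X$.

\begin{theorem}\label{thm:main}
Let $c\in\cP$ be rational, and let $y\in\wY$.
\begin{enumerate}
\item The components of $S_{y,c}$ are the birational transforms of the components $V\subset S_y$ with $c\in U_V$. The complement of the lines in $S_{y,c}$ is an open subset of $S_y$. Removing the lines and the other components from the transform of $V$ leaves exactly $V^\circ$.
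\item Let $c\in U_V$. Let $(V_c,\Delta_c)$ be the normalized transform of $V$, with its double curves and weighted lines. For sufficiently divisible $m$, consider the linear system on $V$ spanned by the divisors
\[
m\sum_E\sigma_E(d)E,\qquad d\in P_V(c)\cap\tfrac1m\bZ^{27}.
\]
Then $V_c$ is the normalization in $\bC(V)$ of the image of $V$ under this system. The boundary $\Delta_c$ is determined by the formula
\begin{equation}\label{eq:disc}
a(G;V_c,\Delta_c)=a(G;V,\partial V)+\min_{d\in P_V(c)}\sum_E\ord_G(E)\,\sigma_E(d),
\end{equation}
which holds for every divisor $G$ over $V$.
\item An interior point of $\cP$ lies on a wall if and only if it lies on the boundary in $\bR^{27}$ of some $W_{V,J}$.
\item An irreducible curve $\Gamma\subset\wY$ is contracted by $\rho_c$ if and only if the following holds over a dense open subset of $\Gamma$: for each component $V$ with $c\in U_V$, the isomorphism class of $V^\circ$ is locally constant.
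\end{enumerate}
\end{theorem}

Since $\oY_c$ is normal and $\rho_c$ is birational, part (4) determines $\oY_c$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of (1)]
Choose a degeneration with limit $y$. Let $F$ be a component of $S_{y,c}$. Let $s$ be the monomial given by Theorem \ref{thm:monomial}(2), with exponent $d<c$. By Lemma \ref{lem:open}, the open set $\{s\ne0\}$ is common to $\cS_c$ and $\cS$. So $F$ is the transform of a component $V$ of $S_y$.

In either model, the zero locus of $s$ consists of the lines and some of the other components. This gives the assertion about $V^\circ$. Since $s\in\cA$, the residue $s|_V$ is a regular section. Hence $d\in P_V$ by Proposition \ref{prop:residue}, and $c\in U_V$.

Conversely, suppose $c\in U_V$. Choose a rational $d\in P_V$ with $d<c$, and a monomial $s$ of exponent $d$ with $\wt_V(s)=0$. By ampleness on $\cS$, some $a\in\cA$ restricts to a nonzero section on $V$ that vanishes along $\partial V$. For $N\gg0$, the form $s'=s^Na$ satisfies $\dv s'\ge-(\deg s')cB$. By Proposition \ref{prop:residue}, its residue is a regular section vanishing along $\partial V$, hence is klt. Lemma \ref{lem:extend} shows that $V$ appears in $S_{y,c}$.
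\end{proof}

\begin{proof}[Proof of (2)]
Keep the form $s'$ from the previous paragraph. Let $u$ be any monomial of degree $m$ with exponent in $P_V(c)$ and $\wt_V(u)=0$. Lemma \ref{lem:extend} applies to $u^ks'$ for every $k$. By adjunction, the poles of $(u^ks')|_V$ on $V_c$ are thus bounded by $(km+\deg s')\Delta_c$. Letting $k\to\infty$, we see that $u|_V$ is a section of $m(K_{V_c}+\Delta_c)$.

These sections include the nonzero residues of the degree $m$ monomials in $\cA_c$. By Theorem \ref{thm:monomial}(1), they generate the ample line bundle $m(K_{V_c}+\Delta_c)$. So they define a finite map on $V_c$, which gives the first assertion.

The log discrepancy $a(G;V_c,\Delta_c)$ is then the minimum of $1+\frac1m\ord_G(u|_V)$ over these generators, viewed as rational $m$-canonical forms. By Proposition \ref{prop:residue}, this is \eqref{eq:disc}.
\end{proof}

\begin{proof}[Proof of (3)]
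For a direction $\nu$ at $V$ and $c\in W_{V,\emptyset}$, put
\[
\psi_\nu(c)=\min_{d\in P_V(c)}\nu(d).
\]
The sum in \eqref{eq:disc} is a direction. Conversely, every nonzero direction arises in this way, up to a positive factor, from a curve of $\partial V$ or a weighted blowup of a node of $\partial V$.

If $\nu-\sum_{\chi\in J}\lambda_\chi\chi=g(c)$ as in Definition \ref{def:W}, then $g$ is affine and
\begin{equation}\label{eq:dual}
\psi_\nu\ge g,\quad\text{with equality exactly on }W_{V,J}.
\end{equation}
By linear programming duality, for every $\nu$ and $c\in W_{V,\emptyset}$ there is such an expression with $c\in W_{V,J}$.

Let $O$ be an open ball in $\cP$. We show that all rational weights in $O$ are equivalent if and only if $O$ meets the boundary of no $W_{V,J}$.

Suppose they are equivalent, and fix $V$. By (1), either $O$ is disjoint from $W_{V,\emptyset}$, and so from every $W_{V,J}$, or $V$ survives throughout $O$. In the second case $V_c$ is a fixed surface, and $\Delta_c$ depends affinely on $c$. By \eqref{eq:disc}, each $\psi_\nu$ is affine on $O$. A nonnegative affine function that vanishes at a point of $O$ vanishes on all of $O$. So \eqref{eq:dual} shows that $O$ is contained in, or disjoint from, each $W_{V,J}$.

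Conversely, suppose $O$ meets no boundary, and fix a degeneration. By (1), the same components survive throughout $O$. For each of them, duality and \eqref{eq:dual} show that every $\psi_\nu$ is affine on $O$.

Let $c,c'\in O$ be rational. Write $c=\theta c'+(1-\theta)c''$ with $c''\in O$ rational and $0<\theta<1$. On a common resolution of $V_c$, $V_{c'}$, and $V_{c''}$, let $H,H',H''$ be the pullbacks of their log canonical classes. By \eqref{eq:disc},
\[
H=\theta H'+(1-\theta)H''.
\]
These classes are nef, so every curve contracted in $V_c$ is contracted in $V_{c'}$. By symmetry, $V_c=V_{c'}$.

Finally, by Remark \ref{rmk:fan}, any two of the models $\cS_c$ with $c\in O$ are joined by a chain of birational morphisms between such models. We have just shown that each of these morphisms induces an isomorphism of normalized central fibers. It is therefore finite, and hence an isomorphism by normality.
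\end{proof}

\begin{proof}[Proof of (4)]
After shrinking $\Gamma$ and taking a finite cover, the pairs $(V,\partial V)$ form log smooth families with constant slopes. If $\Gamma$ is contracted, then $S_{y,c}$ is constant. By (1), so are the surviving $V^\circ$.

Conversely, suppose these are constant. The surface $V^\circ$ determines its log canonical model $(V,\partial V)$. It determines the labeling of the boundary curves up to finitely many choices. By (2), the pairs $(V_c,\Delta_c)$ fall into finitely many isomorphism classes.

The conductor and the marked lines are integral divisors supported on $\Delta_c$, with bounded multiplicities. So there are finitely many choices for them. The surface $S_{y,c}$ is recovered from its normalization and an involution of the normalized conductor that preserves the different \cite[Section 5.1]{Kol}. This pair of a curve and a divisor has ample log canonical class, so it has finitely many automorphisms. Hence $\rho_c(\Gamma)$ is finite, and so is a point.
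\end{proof}

\section{Weights greater than $1/9$}\label{sec:cube}

The main step toward Theorem \ref{thm:cube} is to compute $U_V$ for the component of Example \ref{ex:a2}.

\begin{proposition}\label{prop:heavy}
Let $c\in\cP$ have all $c_\ell>1/9$. Let $V=V_{\alpha\beta}$, without Eckardt points. Then $c\in U_V$ if and only if $\{\alpha,\beta\}$ is heavy.
\end{proposition}

\begin{proof}
By symmetry take $\alpha=2h-\sum e_i$ and $\beta=e_5-e_6$. Then $Q=Q_{\alpha\beta}=\{a_5,a_6,b_5,b_6\}$ and $\ell_0=\ell_{\alpha\beta}=f_{56}$. The group $S_4$ permuting $1,\dots,4$ fixes these five lines. Its other orbits are $H=\{f_{ij}\}$ and the four sets $G_\gamma=\Sigma_\gamma\setminus Q$, namely
\[
G_\alpha=\{a_i\},\quad G_{-\alpha}=\{b_i\},\quad G_\beta=\{f_{i5}\},\quad G_{-\beta}=\{f_{i6}\}\qquad(i,j\le4).
\]
The classes $\alpha,\beta,\ell_0,K_S$ span the invariant part of $\Pic S\otimes\bQ$. Put $q=d(Q)$. Then $K_S+dB$ is orthogonal to these four classes if and only if there are $x,y$ with
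\begin{equation}\label{eq:xy}
\begin{aligned}
d(\Sigma_{\pm\alpha})&=q-x, & d_{\ell_0}&=1-q+x+y,\\
d(\Sigma_{\pm\beta})&=q-y, & d(H)&=2-2q+x+y.
\end{aligned}
\end{equation}
By Example \ref{ex:a2}, a point $d\in\Omega$ with $d<c$ lies in $P_V$ if and only if
\[
q\ge1,\qquad x\ge0,\qquad y\ge0,\qquad d(G_\gamma)\le1\ \text{ for all }\gamma.
\]
We have $d(\Sigma_{\pm\alpha})+d_{\ell_0}=1+y$ and $d(\Sigma_{\pm\beta})+d_{\ell_0}=1+x$. So $c\in U_V$ implies \eqref{eq:heavy}.

Now assume \eqref{eq:heavy}. We construct a suitable $d$ with $q=1$.

\smallskip
\emph{Step 1: choice of $x$ and $y$.} Put
\[
x_0=\max\bigl\{0,\ 1-c(\Sigma_\alpha),\ 1-c(\Sigma_{-\alpha}),\ \tfrac12(1-c(G_\alpha)-c(G_{-\alpha}))\bigr\},
\]
and define $y_0$ in the same way from $\beta$. We claim that
\[
x_0+y_0<\min(c_{\ell_0},c(H)).
\]
As all weights exceed $1/9$, we have $x_0,y_0<1/3$ and $c(H)>2/3$. It remains to compare with $c_{\ell_0}$.

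The last term of each maximum is less than $1/18$. So the claim holds if each maximum is attained by its first or last term. Otherwise we may assume that $x_0=1-c(\Sigma_\gamma)$ with $\gamma=\pm\alpha$. If $y_0=0$, the claim is \eqref{eq:heavy}.

For $\delta=\pm\beta$, let $\ell$ be the line in $\Sigma_{-\gamma}\cap\Sigma_{-\delta}$. The ten lines meeting it are those of $G_\gamma\cup G_\delta$, the line $\ell_0$, and the line in $\Sigma_\gamma\cap\Sigma_\delta$. Hence, by ampleness,
\begin{equation}\label{eq:ample}
c(\Sigma_\gamma)+c(\Sigma_\delta)+c_{\ell_0}=(K_S+cB)\cdot\ell+1+c(Q)>1+c(Q)>2.
\end{equation}
This settles the case $y_0=1-c(\Sigma_\delta)$. Averaging \eqref{eq:ample} over $\delta=\pm\beta$ gives
\[
c(\Sigma_\gamma)+\tfrac12\bigl(c(G_\beta)+c(G_{-\beta})\bigr)+c_{\ell_0}>1+\tfrac12c(Q)>\tfrac32,
\]
which settles the last case. Now fix $x>x_0$ and $y>y_0$ with $x+y<\min(c_{\ell_0},c(H))$.

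\smallskip
\emph{Step 2: an invariant solution.} View $Q$ as a $2\times2$ array, with rows $Q\cap\Sigma_{\pm\alpha}$ and columns $Q\cap\Sigma_{\pm\beta}$. We seek real entries $\bar d_\ell<c_\ell$ with total 1 such that
\[
\bar d(Q\cap\Sigma_{-\gamma})<\min(1,c(G_\gamma))+
\begin{cases}x,&\gamma=\pm\alpha,\\ y,&\gamma=\pm\beta.\end{cases}
\]
Given upper bounds on entries, rows, and columns, the supremum of the total is the least sum of bounds over all partitions of the array into entries, rows, and columns. This is linear programming duality; the dual polytope is integral because rows and columns form a bipartite graph.

The partition into four entries gives $c(Q)>1$. Every other partition uses one or two rows, or one or two columns. It gives more than 1, because $x>x_0$ and $y>y_0$. Entries may always be decreased, so the total 1 is attained.

Extend $\bar d$ to an $S_4$-invariant vector using \eqref{eq:xy} with $q=1$. Then $\bar d\in\Omega$. By construction $\bar d(G_\gamma)<\min(1,c(G_\gamma))$ and $\bar d_{\ell_0}=\bar d(H)=x+y$. Thus $\bar d\in P_V$, and $\bar d(O)<c(O)$ for every orbit $O$.

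\smallskip
\emph{Step 3: redistribution within the orbits.} From now on $O$ runs over the five nontrivial orbits. Let $\pr$ be the orthogonal projection onto $\{\sum_{i\le4}z_ie_i\mid\sum z_i=0\}$. It suffices to find $u_\ell>0$ on these orbits with
\[
u(O)=c(O)-\bar d(O),\qquad\sum u_\ell\pr(\ell)=\sum c_\ell\pr(\ell).
\]
Indeed, put $d=c-u$ on these orbits and $d=\bar d$ on the five fixed lines. Then $d\in\Omega$ and $d<c$. Also $d\in P_V$, since it has the same orbit sums as $\bar d$.

Such $u$ exists if $\sum c_\ell\pr(\ell)$ is interior to the Minkowski sum $\sum_Ou(O)\operatorname{conv}(\pr O)$. This sum is an $A_3$ permutohedron. Its facet normals are $\xi=\sum_{i\in I}z_i$, where $k=|I|$ is 1, 2, or 3. The maximum $\mu_O$ of $\xi$ on $\pr O$ is $1-k/4$ for $G_{\pm\alpha}$ and $k/4$ for $G_{\pm\beta}$. For $H$ it is $\frac12,1,\frac12$ when $k=1,2,3$. The required inequality can be written
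\[
\sum_O\bar d(O)\mu_O<\sum_O\sum_{\ell\in O}c_\ell\bigl(\mu_O-\xi(\pr\ell)\bigr).
\]
We have $\bar d(G_\alpha)+\bar d(G_{-\alpha})=1-2x$ and $\bar d(G_\beta)+\bar d(G_{-\beta})=1-2y$. So the left side equals $1-x$, $1$, or $1-y$. Since $\pr O$ sums to zero, the right side is at least
\[
\tfrac19\sum_O|O|\mu_O=\tfrac19(8+6\mu_H)\ge\tfrac{11}9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
The equal weight $1/9+\epsilon$ gives $\oY$ \cite{GKS}. So there are reduction morphisms $\wY\to\oY_c\to\oY$. Let $Y'$ be the normalized blowup in the statement. Write $\tau_\alpha$ for the coefficient of $e_\alpha$. Then $Y'$ is given by subdividing $\cF(E_6)$ along $\tau_\alpha=\tau_\beta$ for the heavy pairs, so we also have $\wY\to Y'\to\oY$. Both $Y'$ and $\oY_c$ are normal. It therefore suffices to show that the two morphisms from $\wY$ contract the same curves.

Let $\Gamma$ be an irreducible curve in a fiber of $\wY\to\oY$. Let $z_\alpha$ be local equations of the divisors $D(\alpha)$ through its image point. The ratios $z_\alpha/z_\beta$ are morphisms from this fiber to $\bP^1$. The curve $\Gamma$ is contracted in $Y'$ exactly when these ratios are constant on $\Gamma$ for all heavy pairs.

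Now we determine which $V^\circ$ vary along $\Gamma$. The Eckardt planes are rigid. If any other component does not map into a non-flat divisor, its interior is a stratum of one fixed fiber of $\pi$, so it is constant.

The non-flat divisor over $D(\alpha)\cap D(\beta)\cong\oM_{0,5}$ is a trivial bundle with fiber $\oM_{0,5}\times\oM_{0,4}$. The components mapping into it are those of the member indexed by $z_\alpha/z_\beta$ in a fixed pencil on this fiber \cite[Section 4.1]{Sch}. They are constant if the ratio is constant on $\Gamma$.

If the ratio is not constant, then over a general point of $\Gamma$ there is just one such component. It is $V_{\alpha\beta}$, without Eckardt points. Its slopes are those of Example \ref{ex:a2}, since the bundle is trivial. Its line $\ell_{\alpha\beta}$ moves in the pencil through $p_5$, so its interior varies.

By Theorem \ref{thm:main}(4) and Proposition \ref{prop:heavy}, $\rho_c$ contracts $\Gamma$ exactly when the ratios of all heavy pairs are constant on it. Hence $\oY_c=Y'$.

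Suppose no orthogonal triple contains exactly two heavy pairs. Then on each set of mutually orthogonal roots, the heavy pairs form a disjoint union of complete graphs. The subdivision of each cone is a product of barycentric subdivisions, so $Y'$ is smooth. Suppose instead that $\{\alpha,\beta\}$ and $\{\beta,\gamma\}$ are the only heavy pairs of an orthogonal triple. Then the fan contains the non-simplicial cone $0\le\tau_\alpha,\tau_\gamma\le\tau_\beta$, so $Y'$ is singular.

Different sets of heavy pairs give different blowups. So the coarse walls are the boundaries of the regions \eqref{eq:heavy}. There are $36\cdot15/2=270$ pairs. Each gives one hyperplane of the first kind and four of the second, and these are all distinct. The group $W(E_6)$ is transitive on each kind, so it remains to see that both kinds occur.

The first occurs at equal weight $1/4$. For the second, put weight $1/7$ on $\Sigma_\alpha\cup\{\ell_{\alpha\beta}\}$ and $1/2$ elsewhere. This weight is interior to $\cP$, since the ten lines meeting any given line have total weight at least $5/2$. One inequality of \eqref{eq:heavy} becomes an equality there, and the other four are strict.
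\end{proof}

\appendix

\section{Wall crossing for small weights}\label{sec:small}

\begin{example}[Contracting an Eckardt divisor]
Let $T$ be a triple of coplanar lines. Put weight 1 on $T$ and weight $\epsilon$ elsewhere, so that $K_S+cB\equiv-8\epsilon K_S$ is ample. Over a general point of the Eckardt divisor of $T$, the weight 1 surface consists of a blown up cubic $V$ and a rigid plane. The component $V$ survives if and only if some $d<c$ in $\Omega$ has $d(T)\le2$.

Every $d<c$ in $\Omega$ has $d(T)>3-24\epsilon$. So for $\epsilon\le1/24$ only the plane survives, and $\rho_c$ contracts the divisor to a point. For $\epsilon>1/24$, take $d=2/3$ on $T$ and $d=1/24$ elsewhere. Then $V$ survives, and the divisor is not contracted.
\end{example}

\begin{example}[Contracting a type $b$ divisor]
In Example \ref{ex:b}, put weight $2/9+\epsilon$ on $N_1$ and $1/18+\epsilon$ on $N_2\cup N_3$. The lines of each $N_i$ sum to $-3K_S$, so $K_S+cB\equiv-9\epsilon K_S$. Every $d<c$ in $\Omega$ is within $27\epsilon$ of $c$. For small $\epsilon$ we thus have $d(N_1)>d(N_2),d(N_3)$, and $d(\Theta)<2$ for each of the nine components $\bF_0$. Only $V_1$ survives. Its moduli are the cross-ratios of the four special points on $V_1\cap V_2$ and on $V_1\cap V_3$. So the divisor is contracted to a surface.
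\end{example}

\begin{example}[Walls containing equal weights]
Let $V$ be the resolved nodal cubic of Example \ref{ex:a}. The set $J=\{c_\ell-d_\ell\mid\ell\in\Sigma_\alpha\}$ is admissible, with $\nu=1-d(\Sigma_\alpha)$. The polyhedron $W_{V,J}$ lies in the half-space $c(\Sigma_\alpha)\le c(\Sigma_{-\alpha})$. It contains every equal weight $c\in(1/9,1/6]$: take $d=c$ on $\Sigma_{\pm\alpha}$ and $d=(1-4c)/5$ elsewhere. So the lowest chamber of \cite{Sch} lies entirely within walls of $\cP$, as is also visible on the slice studied in \cite{Kim}.
\end{example}

\section{Del Pezzo surfaces of other degrees}\label{sec:degrees}

\begin{remark}
Theorem \ref{thm:main} holds for marked del Pezzo surfaces of degree 4, with 16 independent weights. One uses the weight 1 family $\oY(E_6)\to\oY(E_5)$ of \cite{HKT}, and defines the slopes by the conclusion of Proposition \ref{prop:residue}. The Cox ring is again generated by the lines, and the proofs are unchanged.
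\end{remark}

\begin{example}
Theorem \ref{thm:monomial} fails in degree 2. Take a smooth family of marked del Pezzo surfaces of degree 2 with two lines $\ell+\ell'\equiv-K$ that are transverse on the generic fiber, but tangent at a point $z$ of the central fiber $V$. This happens when the branch quartic acquires a hyperflex. Every other line meets $\ell+\ell'$ once, so it misses $\ell\cap\ell'$.

Choose a conic bundle having $\ell$ and $\ell'$ as sections. Let $B'$ be the sum of the 12 lines in its fibers, and let $C$ be a fiber specializing to the one through $z$. Put weight 1 on $\ell$ and $\ell'$, weight $1/2$ on $B'$, and a small weight $\epsilon$ on the other lines. Then the generic fiber is log canonical, and $K+cB\equiv(3-6\epsilon)C-27\epsilon K$ is ample. The divisor
\[
(1-28\epsilon)(\ell+\ell')+\tfrac13B'+\epsilon B-2C\equiv-K
\]
is at most $cB$, where $B$ is the sum of all 56 lines. It is the polar divisor, divided by the degree, of a form with klt residue on $V$; at $z$ this is checked by two blowups. By the proof of Lemma \ref{lem:extend}, $V$ appears in the stable limit.

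On the other hand, intersecting with $C$ shows that every monomial with exponent $d\le c$ has $d_\ell+d_{\ell'}\ge2-54\epsilon>3/2$. Its residue on $V$ is then not log canonical at $z$. So every monomial in $\cA_c$ vanishes on this component.
\end{example}

\begin{thebibliography}{ABIP23}

\bibitem[Ale08]{Ale} V.~Alexeev, \emph{Weighted grassmannians and stable hyperplane arrangements}, arXiv:0806.0881.

\bibitem[ABIP23]{ABIP} K.~Ascher, D.~Bejleri, G.~Inchiostro, and Zs.~Patakfalvi, \emph{Wall crossing for moduli of stable log pairs}, Ann. of Math. \textbf{198} (2023).

\bibitem[BP04]{BatP} V.~Batyrev and O.~Popov, \emph{The Cox ring of a del Pezzo surface}, Arithmetic of higher-dimensional algebraic varieties, Progr. Math. \textbf{226}, Birkh\"auser, 2004.

\bibitem[BP10]{BerP} B.~Berndtsson and M.~P\u{a}un, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[BM19]{BM} M.~Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. \textbf{155} (2019).

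\bibitem[Fuj11]{Fuj} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[GKS21]{GKS} P.~Gallardo, M.~Kerr, and L.~Schaffler, \emph{Geometric interpretation of toroidal compactifications of moduli of points in the line and cubic surfaces}, Adv. Math. \textbf{381} (2021).

\bibitem[HKT09]{HKT} P.~Hacking, S.~Keel, and J.~Tevelev, \emph{Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math. \textbf{178} (2009).

\bibitem[Has03]{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).

\bibitem[HPP26]{HPP} B.~Hollering, D.~Pavlov, and E.~Pratt, \emph{Log canonical models and positive geometries}, arXiv:2607.28368.

\bibitem[Kim26]{Kim} J.~Kim, \emph{KSBA moduli spaces of cubic surfaces with a marked line}, arXiv:2604.12199.

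\bibitem[Kol13]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge University Press, 2013.

\bibitem[MZ23]{MZ} F.~Meng and Z.~Zhuang, \emph{MMP for locally stable families and wall crossing for moduli of stable pairs}, preprint, 2023.

\bibitem[MN15]{MN} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015).

\bibitem[Nar82]{Nar} I.~Naruki, \emph{Cross ratio variety as a moduli space of cubic surfaces}, Proc. London Math. Soc. \textbf{45} (1982).

\bibitem[Sch23]{Sch} N.~Schock, \emph{Moduli of weighted stable marked cubic surfaces}, arXiv:2305.06922.

\bibitem[ST26]{ST} B.~Sturmfels and S.~Telen, \emph{Positive geometries from cubic surfaces}, arXiv:2605.11909.

\end{thebibliography}
\end{document}
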